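\documentclass[reqno,12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb{C}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\bP}{{\mathbb{P}}}
\newcommand{\sO}{{\mathcal{O}}}
\newcommand{\sabs}[1]{\lvert {#1} \rvert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Dependent powers and the ticket conjecture]%
{Linearly dependent powers of polynomials and Reznick's ticket conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
The ticket of a finite family of polynomials is the set of exponents $m$ for
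which the $m$th powers of the polynomials are linearly dependent.  We prove
that every finite set of positive integers is a ticket, as conjectured by
Reznick.  In fact the number of independent relations can be prescribed for
all exponents at once, using explicit polynomials in one variable with integer
coefficients.  Over the complex numbers the polynomials can be taken pairwise
coprime.  We also construct families of $r$ polynomials whose tickets have at
least $(2-o(1))r$ elements, improving on Reznick's $3r/2-3$.
\end{abstract}

\keywords{Powers of polynomials, tickets, Fermat-type equations,
diagonal forms, rational curves}
\subjclass[2020]{11E76, 11P05, 11D41, 14M22}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction} \label{section:intro}

We study the set of exponents $m$ for which given polynomials
$f_1,\ldots,f_r$ satisfy a nontrivial identity
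\begin{equation} \label{eq:relation}
\lambda_1 f_1^m + \cdots + \lambda_r f_r^m = 0
\end{equation}
with constant coefficients.  By a \emph{family} we mean a finite list
$F = (f_1,\ldots,f_r)$ of nonzero complex polynomials, no two of which are
proportional.  For $m \geq 1$ we write $R_m(F) \subset \C^r$ for the space of
all $\lambda$ satisfying \eqref{eq:relation}.  The \emph{ticket} of $F$ is the
set $T(F) = \{ m \geq 1 : R_m(F) \neq 0 \}$, which is always finite.  Our main
theorem says that finiteness is the only restriction, both on the ticket and
on the dimensions of the spaces $R_m(F)$.

\begin{thm} \label{thm:main}
Let $\delta(1), \delta(2), \ldots$ be nonnegative integers, of which at least
one and only finitely many are nonzero.  Put $c = \sum_m \delta(m)$ and
$\sigma = \sum_m m \, \delta(m)$.  Then there is a family $F$ of polynomials
in one variable such that
\begin{equation} \label{eq:main}
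\dim R_m(F) = \delta(m) \qquad \text{for all $m \geq 1$} .
\end{equation}
Either one of the following can be required in addition.
\begin{enumerate}[(i)]
\item The members of $F$ have integer coefficients, and there are at most
$2\sigma+1$ of them.
\item The members of $F$ are pairwise coprime, have the same degree and have
only simple roots, and their number is any given
$r \geq \max \{ \sigma+1, 3c \}$.
\end{enumerate}
\end{thm}

The empty set is the ticket of $(1,x)$.  Hence every finite set of positive
integers is a ticket.  This statement was conjectured by Reznick
\cite[Conjecture 1]{Reznick:patterns} in 2001.  The question of the possible
dimensions of $R_m(F)$ was raised by S{\l}adek \cite{Sladek}.  The families in
(i) are explicit, and consist of monomials and binomials.  The families in
(ii) come from rational curves on intersections of diagonal hypersurfaces.

We prove two further results.  Theorem~\ref{thm:long} gives long tickets with
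few polynomials.  Theorem~\ref{thm:pattern} shows that on a distinguished part
of the family one can prescribe the coefficients of the relations, and not
only their number.

It is worth comparing the case of linear forms.  Differentiating a relation
among $m$th powers of linear forms gives a relation among their $(m-1)$st
powers, so the ticket is an initial segment $\{1,\ldots,k\}$; see
\cite{Reznick:patterns}.  Relations among powers of linear forms are studied
further in \cite{Sladek} and \cite{LiLiu}.

Let us close the introduction by recalling earlier work.  For $r=3$ the
identity \eqref{eq:relation} is the Fermat equation, and Liouville showed that
it forces $m \leq 2$.  For $r = 4$ a ticket can already have a gap.  An example
due to Desboves, and independently to Elkies, consists of four quadratics with
ticket $\{1,2,5\}$.  Green \cite{Green} proved that
\begin{equation} \label{eq:green}
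m \leq r(r-2) \qquad \text{for all $m \in T(F)$} ,
\end{equation}
and related bounds were found by Newman and Slater \cite{NewmanSlater} in their
work on Waring's problem for polynomials.  An example of Molluzzo shows that
\eqref{eq:green} has the correct order of growth.  We refer to
\cite{Reznick:patterns} for these examples and their sources.

Tickets were introduced in \cite{Reznick:patterns}, where it is proved that
$\sabs{T(F)} \leq \binom{r-1}{2}$.  Among the sets realized there are the
singletons $\{1\}$, $\{2\}$, $\{3\}$, $\{4\}$, the set $\{1,2,3,4,8,14\}$, and
the set of divisors of any positive integer.  The longest tickets found there,
relative to the size of the family, have $3r/2-3$ elements with $r$ even.
Families of binary quadratic forms are treated in detail in
\cite{Reznick:quadratic}.

For the Fermat equation in many variables, the proof of
Theorem~\ref{thm:main} gives the following.

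\begin{cor} \label{cor:fermat}
For every $m \geq 2$ there are pairwise coprime nonconstant polynomials
$f_1,\ldots,f_{m+1} \in \C[x]$ such that
\begin{equation}
f_1^m + \cdots + f_{m+1}^m = 0 ,
\end{equation}
while $f_1^k, \ldots, f_{m+1}^k$ are linearly independent for every positive
integer $k \neq m$.
\end{cor}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Cyclotomic families} \label{section:cyclotomic}

We begin with the classical way of producing relations.  Let $\omega$ be a
primitive $K$th root of unity and let $\rho$ be an integer.  The binomial
theorem gives
\begin{equation} \label{eq:section}
\sum_{j=0}^{K-1} \omega^{-j\rho} (1+\omega^j z)^m
=
K \sum_{\substack{0 \leq i \leq m \\ i \equiv \rho \ (\mathrm{mod}\ K)}}
\binom{m}{i} z^i .
\end{equation}
After a suitable substitution $z = x^N$, each monomial on the right is an $m$th
power.  This device underlies Molluzzo's example and many of the examples in
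\cite[Section 4]{Reznick:patterns}.

When the right hand side of \eqref{eq:section} has a single term, one
additional monomial is enough to put $m$ in the ticket.  Reznick
\cite[Example 8]{Reznick:patterns} uses the monomial corresponding to
$\rho/m = 1/2$, which serves the even exponents below $2K$.  By using several
ratios close to $1/2$ we can serve almost all exponents below $2K$.

\begin{thm} \label{thm:long}
Let $L(r)$ be the largest number of elements in the ticket of a family of $r$
polynomials.  Then
\begin{equation}
\liminf_{r \to \infty} \frac{L(r)}{r} \geq 2 .
\end{equation}
\end{thm}

\begin{proof}
Fix $0 < \epsilon < 1$.  As the sum of the reciprocals of the primes diverges,
there is a finite set $S$ of odd primes $p > 1/\epsilon$ with
$\prod_{p \in S} (1-1/p) < \epsilon$.  Let $N = \prod_{p \in S} p$.  For
$r > \sabs{S}$ put $K = r - \sabs{S}$, and let $F$ consist of the $r$
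polynomials
\begin{equation}
1 + \omega^j x^N \quad (0 \leq j < K), \qquad
x^{N(p-1)/(2p)} \quad (p \in S) .
\end{equation}
No two of them are proportional.

Suppose that $1 \leq m \leq 2K/(1+\epsilon)$ and that $m$ is divisible by some
$p \in S$.  The integer $\rho = m(p-1)/(2p)$ satisfies
\begin{equation}
0 \leq \rho \leq m-\rho = \frac{m}{2} \Bigl( 1 + \frac{1}{p} \Bigr) < K .
\end{equation}
Therefore $i=\rho$ is the only index on the right of \eqref{eq:section}.  With
$z = x^N$, that side is a multiple of
$\bigl( x^{N(p-1)/(2p)} \bigr)^m$, and so $m \in T(F)$.

The integers divisible by some $p \in S$ form a union of residue classes modulo
$N$ of density greater than $1-\epsilon$.  Letting $r \to \infty$ we find
$\liminf L(r)/r \geq 2(1-\epsilon)/(1+\epsilon)$, and $\epsilon$ was arbitrary.
\end{proof}

Identity \eqref{eq:section} puts any desired exponent in a ticket, but other
exponents come along with it.  The $K$ binomials have dependent $k$th powers
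for all $k \leq K-2$, by counting dimensions.  If instead $K=1$, we are led to
the family $(1+x^m, 1, x, \ldots, x^m)$, whose ticket consists of all divisors
of $m$; compare \cite[Example 11]{Reznick:patterns}.  To prove
Theorem~\ref{thm:main} we need a way of keeping unwanted exponents out.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Monomials and holes} \label{section:holes}

It is convenient to allow families of Laurent polynomials in several
variables, with $R_m(F)$ and $T(F)$ defined as before.  Multiplying all members
of a family by the same nonzero Laurent polynomial does not change any
$R_m(F)$.  To return to one variable we use Green's bound.  We include the
standard Wronskian proof in the case that we need.

\begin{lemma}[see \cite{Green}] \label{lemma:green}
If $F$ is a family of $r$ polynomials in one variable and $m \in T(F)$, then
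$m \leq r(r-2)$.
\end{lemma}

\begin{proof}
Let $f_1,\ldots,f_s$ be a minimal subfamily with dependent $m$th powers, so
that $3 \leq s \leq r$.  We may assume that $m > s-2$ and, after dividing by
their greatest common divisor, that $f_1,\ldots,f_s$ have no common root.  Let
$D \geq 1$ be the largest of their degrees and $A$ the sum of their degrees.

Let $W_i$ be the Wronskian of the $s-1$ polynomials $f_j^m$ with $j \neq i$.  By
minimality the $W_i$ are nonzero constant multiples of one nonzero polynomial
$W$.  The polynomial $W_i$ is divisible by $\prod_{j \neq i} f_j^{m-s+2}$.  At
each point of $\C$ some $f_i$ does not vanish, and hence $W$ is divisible by
$\prod_{j=1}^s f_j^{m-s+2}$.  Choosing $i$ with $\deg f_i = D$ gives
$\deg W \leq m(A-D)$.  Thus $(m-s+2)A \leq m(A-D)$, and so
$mD \leq (s-2)A \leq s(s-2)D$.
\end{proof}

\begin{prop} \label{prop:onevar}
Let $F$ be a family of $r$ Laurent polynomials in $x_1,\ldots,x_n$ with rational
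coefficients.  Then there is a family $F'$ of $r$ polynomials in $\Z[x]$ such
that $R_m(F') = R_m(F)$ for all $m \geq 1$.
\end{prop}

\begin{proof}
We use the Kronecker substitution $x_i = x^{N^{i-1}}$.  For large $N$ it is
injective on the finite set of monomials that occur in the powers $f^m$, where
$f \in F$ and $m \leq r^2$.  The images of the members of $F$ then form a
family, and the spaces of relations are unchanged for $m \leq r^2$.  We
multiply these images by a common positive integer and a common power of $x$ to
obtain $F'$ in $\Z[x]$.  For $m > r^2$ we have
$R_m(F) \subset R_m(F') = 0$ by Lemma~\ref{lemma:green}.
\end{proof}

Most members of our families are monomials.  They cancel the terms that we do
not wish to control, and the ticket is decided by the terms that remain.

\begin{defn}
Let $E \subset \Z^n$ be finite and let $g_1,\ldots,g_e$ be pairwise
nonproportional Laurent polynomials in $n$ variables, each with at least two
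terms.  We write $[g_1,\ldots,g_e ; E]$ for the family that consists of
$g_1,\ldots,g_e$ followed by the monomials $x^\alpha$, $\alpha \in E$.  A
monomial is called an \emph{$m$-hole} of this family if it is not of the form
$x^{m\alpha}$ with $\alpha \in E$.
\end{defn}

\begin{prop} \label{prop:holes}
Let $F = [g_1,\ldots,g_e ; E]$.  The projection onto the first $e$ coordinates
maps $R_m(F)$ isomorphically onto the space of those $\lambda \in \C^e$ for
which every $m$-hole has coefficient zero in
$\lambda_1 g_1^m + \cdots + \lambda_e g_e^m$.
\end{prop}

\begin{proof}
The monomials $x^{m\alpha}$, $\alpha \in E$, are linearly independent, and a
Laurent polynomial lies in their span exactly when it contains no $m$-hole.
\end{proof}

The coefficients of the holes can be adjusted separately for each exponent.
This freedom leads to the following result, which we prove in
Section~\ref{section:proof}.

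\begin{thm} \label{thm:pattern}
Let $e \geq 1$, and for each $m \geq 1$ let $V_m \subset \C^e$ be a subspace
defined over $\Q$.  Suppose that $V_m = 0$ for all large $m$.  Then there is a
family $F$ of at least $e$ polynomials in $\Z[x]$ such that, for every
$m \geq 1$, the projection onto the first $e$ coordinates maps $R_m(F)$
isomorphically onto $V_m$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Diagonal forms and rational curves} \label{section:curves}

Families with many monomials are far from being pairwise coprime, so part (ii)
of Theorem~\ref{thm:main} requires a different construction.  A family of $r$
polynomials in one variable parametrizes a rational curve in $\bP^{r-1}$, and
its relations are the diagonal forms that vanish on the curve.  We first find a
variety on which the right diagonal forms vanish, and then a curve on that
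variety.

Throughout this section $\delta$, $c$ and $\sigma$ are as in
Theorem~\ref{thm:main}, and $r \geq 3c$.  Let $m_1,\ldots,m_c$ be a list in
which each $m$ appears $\delta(m)$ times.

\begin{defn}
Let $\Delta_k$ be the span of $z_1^k,\ldots,z_r^k$ in $\C[z_1,\ldots,z_r]$.  For
a complex $c \times r$ matrix $a = (a_{ij})$ let $I(a)$ be the ideal generated
by the forms
\begin{equation}
P_i = a_{i1} z_1^{m_i} + \cdots + a_{ir} z_r^{m_i}, \qquad i = 1,\ldots,c ,
\end{equation}
and let $X(a) \subset \bP^{r-1}$ be the subscheme that it defines.  We say that
a property holds for \emph{general} $a$ if it holds on a nonempty Zariski open
set of matrices.
\end{defn}

\begin{lemma} \label{lemma:general}
For general $a$, the scheme $X = X(a)$ has the following properties.
\begin{enumerate}[(i)]
\item It is smooth and irreducible of dimension $r-1-c \geq 1$.  The sections
$Y_j = X \cap \{ z_j = 0 \}$ are smooth divisors, and for $j \neq l$ the set
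$Y_j \cap Y_l$ is empty or has codimension two in $X$.
\item For $1 \leq k \leq r^2$, the forms $P_i$ with $m_i = k$ are a basis of the
space of elements of $\Delta_k$ that vanish on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The linear systems $\Delta_k$ have no base points.  Bertini's theorem, applied
in $\bP^{r-1}$ and in its coordinate subspaces, gives the statements on
smoothness and dimension.  A complete intersection of positive dimension is
connected, so $X$ is irreducible.  Moreover, the ideal of a complete
intersection is saturated, so $I(a)$ is the full homogeneous ideal of $X$.

Let $U$ be the open set of matrices for which $P_1,\ldots,P_c$ is a regular
sequence.  On $U$ the $P_i$ are linearly independent, and the dimension of the
graded piece $I(a)_k$ is constant.  The dimension of $I(a)_k + \Delta_k$ is the
rank of a matrix whose entries are polynomials in $a$.  Hence
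$\dim \bigl( I(a) \cap \Delta_k \bigr)$ is upper semicontinuous on $U$, and it
is always at least $\delta(k)$.  As (ii) concerns finitely many $k$, it is
enough to find one $a \in U$ for which this dimension equals $\delta(k)$ for
all $k$.

We take
\begin{equation}
P_i = z_{3i-2}^{m_i} + z_{3i-1}^{m_i} + z_{3i}^{m_i} .
\end{equation}
These forms involve disjoint sets of variables, so they are a regular sequence.
Let $G \in I(a) \cap \Delta_k$.  Setting $z_1 = \cdots = z_{3c} = 0$ shows that
$G$ does not involve the remaining variables.  Thus $G = G_1 + \cdots + G_c$,
where $G_i$ is a diagonal form in the three variables of $P_i$.  Setting all
other variables equal to zero shows that $P_i$ divides $G_i$.  If
$G_i \neq 0$, then $G_i$ involves all three variables, because its divisor
$P_i$ does.  It therefore defines a smooth plane curve and is irreducible.
Hence $G_i$ is a constant multiple of $P_i$, and $k = m_i$.  So
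$I(a) \cap \Delta_k$ is spanned by the $P_i$ of degree $k$, as required.
\end{proof}

A morphism $\varphi \colon \bP^1 \to X$ to a smooth variety is \emph{free} if
$\varphi^* T_X$ is generated by global sections.  We use the theorem of Campana
\cite{Campana} and Koll\'ar, Miyaoka and Mori \cite{KMM} that Fano manifolds
are rationally connected, in the following form.

\begin{thm}[see {\cite[V.2.13, IV.3.9, II.3.5.4]{Kollar}}] \label{thm:fano}
Let $X$ be a smooth complex projective variety of positive dimension with ample
anticanonical bundle.  Every finite subset of $X$ lies in the image of a
nonconstant free morphism $\bP^1 \to X$.  The free morphisms form a smooth open
subscheme of $\operatorname{Hom}(\bP^1,X)$, and for each irreducible component
$H$ of this subscheme the evaluation map $\bP^1 \times H \to X$ is smooth.
\end{thm}

\begin{prop} \label{prop:curve}
Suppose that $r \geq \max \{ \sigma+1, 3c \}$ and that $a$ is general.  Then
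there is a family $F$ of $r$ pairwise coprime polynomials in $\C[x]$, of the
same positive degree and with simple roots, such that for every $k \geq 1$ the
rows $(a_{i1},\ldots,a_{ir})$ with $m_i = k$ are a basis of $R_k(F)$.
\end{prop}

\begin{proof}
Let $X$ be as in Lemma~\ref{lemma:general}.  By adjunction its anticanonical
bundle is $\sO_X(r-\sigma)$, which is ample.  The spaces $\Delta_k$ are finite
dimensional, so there is a finite set $Z \subset X$ such that, for $k \leq r^2$,
every element of $\Delta_k$ that vanishes on $Z$ vanishes on $X$.  By
Theorem~\ref{thm:fano} there is a nonconstant free morphism $\varphi_0$ whose
image contains $Z$.  Let $H$ be the component of the scheme of free morphisms
that contains $\varphi_0$.  The degree $d \geq 1$ of $\varphi^* \sO_X(1)$ is
the same for all $\varphi \in H$.

The rank of the pullback map
$\Delta_k \to H^0 \bigl( \bP^1, \varphi^* \sO_X(k) \bigr)$ is lower
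semicontinuous in $\varphi \in H$.  For $k \leq r^2$ it takes its largest
possible value $r-\delta(k)$ at $\varphi_0$.  Hence for general
$\varphi \in H$ and all $k \leq r^2$, an element of $\Delta_k$ that vanishes on
the image of $\varphi$ vanishes on $X$.

Since the evaluation map is smooth, the preimage of $Y_j$ in $\bP^1 \times H$
is smooth of dimension $\dim H$.  By generic smoothness, its fiber over a
general $\varphi \in H$ is finite and reduced.  For $j \neq l$ the preimage of
$Y_j \cap Y_l$ has dimension less than $\dim H$, so its fiber over a general
$\varphi$ is empty.

Fix a $\varphi$ with all these properties, and write
$\varphi = (f_1 : \cdots : f_r)$ with binary forms $f_j$ of degree $d$.  By the
previous paragraph the $f_j$ are nonzero, have simple zeros, and no two have a
common zero.  Choose an affine coordinate $x$ on $\bP^1$ for which no $f_j$
vanishes at infinity.  We obtain a family $F$ of polynomials of degree $d$, and
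$R_k(F)$ is as claimed for $k \leq r^2$ by Lemma~\ref{lemma:general}.  For
$k > r^2$ we have $R_k(F) = 0$ by Lemma~\ref{lemma:green}, and no $m_i$ equals
$k$, since $m_i \leq \sigma < r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the main result} \label{section:proof}

The explicit families are assembled from blocks, each of which has one relation
at one exponent.  A block contains two binomials whose powers must cancel each
other at two holes.

\begin{lemma} \label{lemma:block}
Let $m \geq 2$, let
\begin{equation}
g_1 = m + x^m, \qquad g_2 = mx + x^{1-m}, \qquad
E = \{ 1-m, 2-m, \ldots, m \} \setminus \{0,1\} ,
\end{equation}
and put $B_m = [g_1,g_2 ; E]$.  Then $B_m$ has $2m$ members,
$\dim R_m(B_m) = 1$, and $R_k(B_m) = 0$ for all $k \neq m$.
\end{lemma}

\begin{proof}
For every $k \geq 1$ the monomials $1$ and $x^k$ are $k$-holes, and
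\begin{equation} \label{eq:expand}
g_1^k = \sum_{j=0}^k \binom{k}{j} m^{k-j} x^{mj}, \qquad
g_2^k = \sum_{j=0}^k \binom{k}{j} m^{k-j} x^{k-mj} .
\end{equation}
We apply Proposition~\ref{prop:holes} in each of three cases.

First suppose that $m$ does not divide $k$.  The hole $1$ then occurs in
$g_1^k$ but not in $g_2^k$, and the hole $x^k$ occurs in $g_2^k$ but not in
$g_1^k$.  Hence $R_k(B_m) = 0$.

Next suppose that $k = qm$ with $q \geq 2$.  The coefficients of $1$ and $x^k$
in $g_1^k$ and $g_2^k$ form the matrix
\begin{equation} \label{eq:matrix}
m^{k-q}
\begin{pmatrix}
m^q & \binom{qm}{q} \\[3pt]
\binom{qm}{q} & m^q
\end{pmatrix} .
\end{equation}
As $m \geq 2$, we have $qm-i > m(q-i)$ for $1 \leq i < q$, and therefore
\begin{equation}
\binom{qm}{q} = \prod_{i=0}^{q-1} \frac{qm-i}{q-i} > m^q .
\end{equation}
The matrix is nonsingular, and again $R_k(B_m) = 0$.

Finally let $k=m$.  Every monomial in \eqref{eq:expand} is now $x^{m\alpha}$ for
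an integer $\alpha$ with $1-m \leq \alpha \leq m$, so $1$ and $x^m$ are the only
holes that occur.  Their coefficients are given by \eqref{eq:matrix} with
$q=1$.  That matrix has rank one, and so $\dim R_m(B_m) = 1$.
\end{proof}

For example, multiplying $B_3$ by $x^2$ gives the family
$(x^5+3x^2,\ 3x^3+1,\ 1,\ x,\ x^4,\ x^5)$.  Up to a constant factor, the only
relation among like powers of its members is
\begin{equation}
(x^5+3x^2)^3 - (3x^3+1)^3 = (x^5)^3 + 9 (x^4)^3 - 9 x^3 - 1 .
\end{equation}

We also put $B_1 = [1+x ; \{0,1\}]$.  It has three members and
$\dim R_1(B_1) = 1$.  For $k \geq 2$ the monomial $x$ is a $k$-hole that occurs
in $(1+x)^k$, so $R_k(B_1) = 0$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (ii) follows from Proposition~\ref{prop:curve}.  For part (i), let
$m_1,\ldots,m_c$ again be a list in which each $m$ appears $\delta(m)$ times.
Write $B_{m_i}$ in a variable $x_i$ of its own, and divide all its members by
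one of the monomials among them.  We obtain a family $F_i$ with the same
relations and with $r_i \leq 2m_i+1$ members, of which one is the constant $1$
and the others are nonconstant.  Let $F$ be the union of the $F_i$, with the
constant $1$ listed once.  Then $F$ is a family with rational coefficients, and
the number of its members is
\begin{equation} \label{eq:count}
r = 1 + \sum_{i=1}^c (r_i-1) \leq 2\sigma+1 .
\end{equation}

Fix $k \geq 1$, and let $S_i$ be the span of the $k$th powers of the members of
$F_i$.  Each $S_i$ contains the constants and consists of Laurent polynomials in
$x_i$ alone.  Hence the sum of the $S_i$ is direct modulo the constants, that
is,
\begin{equation}
\dim (S_1 + \cdots + S_c) = 1 + \sum_{i=1}^c (\dim S_i - 1) .
\end{equation}
Subtracting this equation from the one in \eqref{eq:count} we find
\begin{equation}
\dim R_k(F) = \sum_{i=1}^c \dim R_k(B_{m_i}) = \delta(k) .
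\end{equation}
Proposition~\ref{prop:onevar} now replaces $F$ by a family in $\Z[x]$.
\end{proof}

To obtain Corollary~\ref{cor:fermat}, apply Proposition~\ref{prop:curve} with
$c=1$, $m_1 = m$ and $r = m+1$.  A general $a$ has nonzero entries, and we
multiply each $f_j$ by an $m$th root of $a_{1j}$.

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
Choose $M \geq 1$ such that $V_m = 0$ for $m > M$.  For $1 \leq m \leq M$ choose
a rational $e \times e$ matrix $A_m$ with kernel $V_m$.

Consider a Laurent polynomial $Q(u) = u^{-1} (1 + b_1 u + \cdots + b_M u^M)$.
For $m \leq M$, the constant term of $Q^m$ equals $m b_m$ plus a polynomial in
$b_1,\ldots,b_{m-1}$ with integer coefficients.  Choosing the $b_m \in \Q$ one
at a time, we can give these $M$ constant terms any rational values.  So for
$1 \leq i,j \leq e$ there is a $Q_{ij} \in \Q[u,u^{-1}]$ such that the constant
term of $Q_{ij}^m$ is the $(i,j)$ entry of $A_m$ for all $m \leq M$.  With new
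variables $y_i$, $v_j$, $w_j$, put
\begin{equation}
h_j = v_j + w_j + \sum_{i=1}^e y_i \, Q_{ij}(u), \qquad j = 1,\ldots,e .
\end{equation}
For $m \leq M$, the coefficient of the monomial $y_i^m$ in $h_j^m$ is the
$(i,j)$ entry of $A_m$.

Let $N = M!$, and let $g_j$ be obtained from $h_j$ by replacing every variable
with its $N$th power.  Take all vectors $N\beta/m$, where $1 \leq m \leq M$ and
$\beta$ is the exponent vector of a monomial that occurs in some $h_j^m$.
Remove the exponent vectors of $y_1^N,\ldots,y_e^N$, and call the resulting
finite set of integer vectors $E$.  Let $F = [g_1,\ldots,g_e ; E]$.

For $m \leq M$ the monomials $y_1^{Nm},\ldots,y_e^{Nm}$ are $m$-holes, and no
other $m$-hole occurs in any $g_j^m$.  By Proposition~\ref{prop:holes}, the
space $R_m(F)$ projects isomorphically onto $\ker A_m = V_m$.

For $m > M$ consider the monomial $v_j^{N(m-1)} w_j^N$.  It occurs in $g_j^m$
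and in no $g_l^m$ with $l \neq j$.  It is an $m$-hole, because the
$w_j$-coordinate of an element of $E$ is either $0$ or at least $N/M$, and so
differs from $N/m$.  As this holds for each $j$, we get $R_m(F) = 0$.  The
theorem follows from Proposition~\ref{prop:onevar}.
\end{proof}

\begin{remark}
Two quantitative questions remain open.  The least size of a family with a given
nonempty ticket $T$ is at least $1+\sqrt{1+\max T}$ by \eqref{eq:green}, and at
most $\max \{ 1+\sum_{m \in T} m ,\ 3\sabs{T} \}$ by Theorem~\ref{thm:main}.  We
do not know its order of growth even for $T = \{m\}$.  The argument of
Section~\ref{section:curves} does not extend to $r \leq \sigma$, as the
canonical bundle of $X$ then has a nonzero section and $X$ carries no
nonconstant free rational curve.  We also do not know whether $L(r)$ grows
linearly.  Theorem~\ref{thm:long} leaves a wide gap to Reznick's upper bound
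$\binom{r-1}{2}$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
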